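\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\let\cal\mathcal
\let\bb\mathbb
\newcommand{\cc}{\mathsf{c}}
\newcommand{\qq}{\mathsf{q}}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity and local freeness of semistable sheaves with nonzero discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly slope semistable reflexive sheaf with vanishing discriminant is known to be locally free with nef normalized twist. We extend both conclusions to nonzero discriminant in every characteristic. We bound the failure of nefness on any projective variety in terms of the normalized discriminant and the degree, and we find the optimal bound on the discriminant that forces local freeness. On projective space the first bound is sharp, and a semistable bundle with $c_1\geq\Delta$ is globally generated.
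\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $n\geq2$ over an algebraically closed field $k$, and let $\cal E$ be a vector bundle of rank $r$ on $X$. One would like to read the positivity of $\cal E$ from that of its determinant. For strongly semistable bundles on curves this is always possible. In higher dimension it remains possible if the discriminant $\Delta(\cal E)=2rc_2(\cal E)-(r-1)c_1^2(\cal E)$ vanishes.

\begin{thrm}[{see \cite[Theorem 1.1]{FL}}]\label{thm:known}
Let $X$ be smooth and let $H$ be ample. Let $\cal E$ be a strongly $\mu_H$-semistable reflexive sheaf of rank $r$ with $\Delta(\cal E)\cdot H^{n-2}=0$. Then $\cal E$ is locally free and $\cal E\langle-\frac1r\det\cal E\rangle$ is nef. In particular, $\cal E$ is nef (resp.~ample) whenever $\det\cal E$ is.
\end{thrm}

Over $\bb C$ this goes back to Simpson \cite{Sim} and Nakayama \cite{Nak}, and in positive characteristic to Langer \cite{Lan11}. Fulger and Langer \cite{FL} found a characteristic free proof and a version for bundles on proper schemes. For recent results on normal varieties see \cite{Lan26}. All these statements require the vanishing of a Chern number. Without it, boundedness of semistable sheaves shows that some twist of $\cal E$ is nef. Effective bounds of this kind appear, for instance, in \cite{EF} for $\bb P^n$ and in \cite{Hein} for rank $2$ bundles on surfaces. They do not specialize to Theorem \ref{thm:known}.

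\subsection{Main results}
From now on $X\subseteq\bb P^N$ has degree $d$ and hyperplane class $H$. If $X$ is singular, semistability refers to the pullback to the normalization. We put
\[
\delta(\cal E)=\frac{\Delta(\cal E)\cdot H^{n-2}}r,\qquad
\tau(\cal E)=\min\Bigl\{t\in\bb R:\ \cal E\bigl\langle tH-\tfrac1r\det\cal E\bigr\rangle\text{ is nef}\Bigr\}.
\]
Let $\kappa=\frac12$ if $n=2$, and $\kappa=1$ if $n\geq3$. Our first theorem removes the hypothesis on the discriminant from the nefness assertion.

\begin{thrm}\label{thm:nef}
Let $\cal E$ be a strongly $\mu_H$-semistable vector bundle on $X$, and let $\delta=\delta(\cal E)$. Put $R=(d-1)H$. If $X$ is smooth, one may instead take $R=K_X+(n+1)H$. Let $f:C\to X$ be a morphism from a smooth projective curve, and let $\cal Q$ be a quotient bundle of $f^*\cal E$ of rank $\rho$. Then for all $0<s\leq1$
\begin{equation}\label{eq:main}
\deg\cal Q-\frac\rho r\deg f^*\cal E\ \geq\ -\frac{\kappa\delta}s\deg f^*H-\frac{\rho s}2\deg f^*R.
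\end{equation}
In particular,
\begin{equation}\label{eq:tau}
\tau(\cal E)\leq t_0:=\begin{cases}\sqrt{2\kappa(d-1)\delta}&\text{if }2\kappa\delta\leq d-1,\\[2pt]
\kappa\delta+\frac{d-1}2&\text{if }2\kappa\delta\geq d-1,\end{cases}
\end{equation}
and $\cal E$ is nef (resp.~ample) whenever $\det\cal E-rt_0H$ is.
\end{thrm}

The number $t_0$ involves neither the rank nor the higher Chern classes, and it is the same in all dimensions $n\geq3$. On $\bb P^n$ the bound reads $\tau(\cal E)\leq\kappa\delta$. For every $n\geq2$ it is attained by bundles with $c_1=0$ and any given $c_2>0$.

Local freeness cannot hold for arbitrary discriminant, but it persists in a range that we determine exactly.

\begin{thrm}\label{thm:free}
Let $X$ be smooth and let $\cal E$ be a strongly $\mu_H$-semistable reflexive sheaf of rank $r$ on $X$. If
\[\Delta(\cal E)\cdot H^{n-2}<\frac{n}{n-1}\,r,\]
then $\cal E$ is locally free. The constant $\frac n{n-1}$ is optimal for every $n\geq3$.
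\end{thrm}

Theorem \ref{thm:known} is the case $\delta=0$ of these two theorems, applied to a very ample multiple of the polarization. It is not used in their proofs.

\subsection{Global generation}
On projective space we can replace nefness by global generation. We regard Chern classes on $\bb P^n$ as numbers.

\begin{thrm}\label{thm:gg}
Let $\cal E$ be a slope semistable reflexive sheaf of rank $r$ on $\bb P^n$, and let $t$ be an integer with $rt\geq\Delta(\cal E)-c_1(\cal E)$. Then global sections generate $\cal E(t)$ at every point where $\cal E$ is locally free. In particular, a semistable vector bundle with $c_1\geq\Delta$ is globally generated.
\end{thrm}

For a bundle with $c_1=0$ this says that $\cal E(2c_2)$ is globally generated. The twist is optimal for all $n\geq3$ and $c_2>0$. Section \ref{sec:ex} contains the examples. It also shows that the order $\sqrt{d\delta}$ in \eqref{eq:tau} cannot be improved, and that Theorem \ref{thm:gg} can fail at singular points of $\cal E$. We do not claim that the numerical constants in \eqref{eq:tau} are optimal when $d>1$.

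\subsection{Methods and earlier work}
To prove Theorem \ref{thm:nef}, we project $X$ onto $\bb P^n$ and take the preimage of a generic cone over the image of $C$. On this surface we modify $\cal E$ along $C$ with weight $s$. The result need not be semistable on the fibres over $C$, but the discriminant of $\cal E$ controls its instability.

Applying Bogomolov's inequality to an elementary modification is the idea behind the restriction theorems of Bogomolov and Langer (see \cite[Section 7.3]{HL} and \cite[Theorem 5.2]{Lan04}). Comparing the polarization with a fibre class on a blow-up comes from \cite[Section 3]{Lan04}; see also \cite{Mor}. Fractional weights are familiar from parabolic bundles. Theorem \ref{thm:gg} uses a variant of the divisor of jumping lines of \cite{Bar}. Theorem \ref{thm:free} uses the optimal extensions of Chen and Sun \cite{CS}, for which we include a short construction valid in any characteristic.

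\section{Preliminaries}

Varieties are integral, and an open subset is \emph{big} if its complement has codimension at least $2$. We often omit pullbacks from the notation. A \emph{smooth alteration} is a generically finite surjective morphism from a smooth projective variety. By \cite{dJ}, there is one whose function field contains a given finite extension and on which given nonzero ideal sheaves become invertible. Adjoining roots of local equations, we can also make given rational multiples of Cartier divisors Cartier.

Throughout, either $\cal E$ is a vector bundle on $X$, or $X$ is smooth and $\cal E$ is reflexive. We write $\gamma=c_1(\cal E)/r$ and $\delta=\delta(\cal E)$.

\subsection{Twisted Chern characters}
Let $\cal V$ be a coherent sheaf on a smooth projective variety $Y$ mapping to $X$. The classes
\[
\cc(\cal V)=c_1(\cal V)-(\rk\cal V)\gamma,\qquad
\qq(\cal V)=-2\ch_2(\cal V)+2\gamma\cdot c_1(\cal V)-(\rk\cal V)\gamma^2
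\]
are additive in exact sequences. If $\rk\cal V>0$, then
\begin{equation}\label{eq:q}
\qq(\cal V)=\frac{\Delta(\cal V)-\cc(\cal V)^2}{\rk\cal V}.
\end{equation}
In particular $\qq(\cal E)=\Delta(\cal E)/r$.

\subsection{Elementary modifications}
Let $Z$ be an effective divisor on $Y$, and let $s\in[0,1]$ be such that $sZ$ is integral. Let $\cal Q$ be a bundle of rank $\rho$ on $Y$, let $\cal V$ be locally free near $Z$, and let $\cal V|_Z\to\cal Q|_Z$ be a surjection. We put
\[\cal V_s=\ker\bigl(\cal V\to\cal Q|_{sZ}\bigr).\]
This sheaf is locally free near $Z$. Its formation commutes with pullback to varieties that do not map into $Z$. By additivity and \eqref{eq:q},
\begin{equation}\label{eq:mod}
\qq(\cal V_s)-\qq(\cal V)=\qq(\cal Q(-sZ))-\qq(\cal Q)=2s\,\cc(\cal Q)\cdot Z-\rho s^2Z^2.
\end{equation}
The second equality holds for every $s$ such that $sZ$ is integral.

\subsection{Semistability}
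A sheaf is \emph{strongly} semistable if all its Frobenius pullbacks are slope semistable. In characteristic zero this just means slope semistable, and the two notions also agree on $\bb P^n$ \cite[Corollary 2.5]{Lan04}. Strong semistability is preserved by extensions of the algebraically closed ground field and by finite covers of normal varieties.

We use this in the following form. Let $\cal E$ be strongly $\mu_H$-semistable and let $Y\to X$ be a smooth alteration. Let $\cal V$ be a torsion free sheaf on $Y$ that agrees with the pullback of $\cal E$ over a big open subset of $X$. Then
\begin{equation}\label{eq:ss}
\cc(\cal V)\cdot H^{n-1}=0\quad\text{and}\quad\cc(\cal V')\cdot H^{n-1}\leq0\ \text{ for all }\cal V'\subseteq\cal V.
\end{equation}
This follows from the Stein factorization, because contracted divisors have degree zero against $H^{n-1}$.

We also need Bogomolov's inequality for nef polarizations \cite[Theorem 3.2]{Lan04}. Let $Y$ be smooth projective of dimension $m\geq2$, and let $F$ be a nef divisor with $F^{m-1}\not\equiv0$. The inequality says that $\Delta(\cal G)\cdot F^{m-2}\geq0$ for every strongly $\mu_F$-semistable torsion free sheaf $\cal G$.

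\subsection{Instability on curves}
Let $D$ be a smooth projective curve with a nonconstant map to $X$, possibly over a larger algebraically closed field. Let $\cal V$ be a bundle on $D$. Some Frobenius pullback of $\cal V$ has strongly semistable Harder--Narasimhan factors \cite[Theorem 2.7]{Lan04}. Let $r_i$ be their ranks and $\mu_1>\dots>\mu_l$ their slopes. Computing all degrees on this cover of $D$, we put
\[x_i=\frac{\mu_i-\deg\gamma}{\deg H},\qquad\iota(\cal V)=\sum_ir_ix_i^2.\]
These numbers are unchanged by finite covers of $D$ and by field extensions.

Now let $Y$ be a smooth projective variety of dimension $m\geq2$ mapping to $X$. Let $\pi:Y\to B$ be a surjection onto a smooth projective variety of dimension $m-1$, and let $F$ be the pullback of an ample divisor on $B$. Assume that $H\cdot F^{m-1}>0$. Let $\cal V$ be a torsion free sheaf on $Y$ that is locally free over a big open subset of $B$.

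We define $x_i$, $r_i$ and $\iota(\cal V)$ by restricting to the normalization $D$ of a reduced component of the geometric generic fibre. The components are conjugate, so the choice does not matter. Moreover, for every divisor $L$ we have
\[\frac{\deg_DL}{\deg_DH}=\frac{L\cdot F^{m-1}}{H\cdot F^{m-1}}.\]
The number $\qq(\cal V)\cdot F^{m-2}$ can be computed over a general curve in $B$, where $\cal V$ is locally free. Hence it is multiplied by the degree if we replace $Y$ by a smooth alteration and $\cal V$ by its pullback modulo torsion.

\begin{lem}\label{lem:fib}
After such a replacement there is a filtration $0=\cal V^0\subset\dots\subset\cal V^l=\cal V$ by saturated subsheaves, with factors of ranks $r_i$, such that the class
\begin{equation}\label{eq:theta}
\Theta=\sum_ix_i\,\cc(\cal V^i/\cal V^{i-1})=x_l\,\cc(\cal V)+\sum_{i<l}(x_i-x_{i+1})\,\cc(\cal V^i)
\end{equation}
satisfies $\Theta\cdot F^{m-1}=\iota(\cal V)\,H\cdot F^{m-1}$ and
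\[\qq(\cal V)\cdot F^{m-2}\geq\bigl(\iota(\cal V)H^2-2\Theta\cdot H\bigr)\cdot F^{m-2}.\]
\end{lem}

\begin{proof}
The cover of $D$ and the filtration defining the $x_i$ descend to a finite extension of $k(B)$. We may assume that $k(Y)$ contains the function field of the descended cover. We get a filtration of $\cal V$ on the generic fibre, and we extend it by saturated subsheaves. Its factors $\cal G_i$ are strongly $\mu_F$-semistable, because $\mu_F$ is computed on the generic fibre.

Put $\xi_i=\cc(\cal G_i)/r_i$. Then $(\xi_i-x_iH)\cdot F^{m-1}=0$, which gives the first assertion. By the Hodge index theorem, the form $(a,b)\mapsto a\cdot b\cdot F^{m-2}$ has at most one positive eigenvalue. The class $F$ is isotropic and is not in the kernel of this form, so the form is negative semidefinite on $F^\perp$. Thus $(\xi_i-x_iH)^2\cdot F^{m-2}\leq0$. By \eqref{eq:q} and Bogomolov's inequality,
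\[
\qq(\cal G_i)\cdot F^{m-2}\geq-r_i\xi_i^2\cdot F^{m-2}\geq r_i(x_i^2H^2-2x_i\xi_i\cdot H)\cdot F^{m-2}.
\]
Now sum over $i$.
\end{proof}

\section{Positivity of semistable bundles on projective varieties}

In this section $\cal E$ is strongly $\mu_H$-semistable and $\varphi:X\to\bb P^n$ is a finite linear projection.

\subsection{Restriction to curves through a point}
Let $p\in\bb P^n$ and let $B\simeq\bb P^{n-1}$ be the space of lines through $p$. Let $Y\to X$ be a smooth alteration on which the ideal of $p$ generates an invertible ideal $\cal O_Y(-Z')$. Projection from $p$ gives a morphism $\pi:Y\to B$, and the hyperplane class of $B$ pulls back to $F=H-Z'$. Since $Z'$ maps to a finite subset of $X$, we have $H\cdot F^{n-2}\equiv H^{n-1}$.

\begin{lem}\label{lem:point}
Let $\cal V$ be a torsion free sheaf on $Y$. Assume that it is locally free over a big open subset of $B$, and that it agrees with the pullback of $\cal E$ over a big open subset of $X$. Then on $Y$ we have
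\[0\leq\iota(\cal V)\,H^n\leq\qq(\cal V)\cdot F^{n-2}.\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:fib}. By \eqref{eq:ss} and \eqref{eq:theta}, $\Theta\cdot H\cdot F^{n-2}=\Theta\cdot H^{n-1}\leq0$.
\end{proof}

\begin{prop}\label{prop:point}
Assume that $\cal E$ is locally free. Let $x\in X(k)$, and let $\cal E(x)\to Q$ be a surjection onto a vector space of dimension $\rho\geq0$. Let $\ell$ be a generic line through $\varphi(x)$, defined over an algebraically closed extension of $k$. Let $D$ be a smooth projective curve mapping onto a component of $\varphi^{-1}(\ell)$, and let $Z\subset D$ be the divisor defined by the ideal of $x$. Put $u=\deg Z/\deg_DH$. Then
\[\frac1d\leq u\leq1.\]
If $s\in[0,1]$ and $sZ$ is integral, then the modification defined by $Q\otimes\cal O_Z$ satisfies
\[\iota\bigl((\cal E|_D)_s\bigr)\leq\frac\delta d+\rho s^2u.\]
\end{prop}

\begin{proof}
Put $p=\varphi(x)$. The scheme $\varphi^{-1}(\ell)$ has pure dimension $1$. Away from $\varphi^{-1}(p)$ it is a geometric generic fibre of $X\setminus\varphi^{-1}(p)\to B$, so its components are conjugate over $k$. One of them contains $x$, hence all of them do. Each has degree at most $d$ over $\ell$. Computing $u$ on the normalization of a component, we get $u\geq1/d$. Since $x$ is cut out by hyperplanes, $H-Z$ is nef and $u\leq1$.

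Choose $Y$ as above such that the ideal of $x$ defines a divisor, again called $Z$, with $sZ$ integral. Then $Z\cdot F^{n-1}=uH^n$. The divisor $H-Z$ is nef, while $Z'-Z$ is effective and maps to a finite subset of $X$. Therefore
\[
0\leq(H-Z)\cdot(Z'-Z)\cdot F^{n-2}=Z\cdot F^{n-1}+Z^2\cdot F^{n-2}.
\]
We also have $\gamma\cdot Z\equiv0$ and $\qq(\cal E)\cdot F^{n-2}=\qq(\cal E)\cdot H^{n-2}=\frac\delta dH^n$. So \eqref{eq:mod} gives
\[\qq(\cal E_s)\cdot F^{n-2}\leq\Bigl(\frac\delta d+\rho s^2u\Bigr)H^n,\]
and we conclude by Lemma \ref{lem:point}.
\end{proof}

The case $\rho=0$ shows that $\delta\geq0$, also when $X$ is singular.

\subsection{Restriction to arbitrary curves}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
We may assume that $f$ is nonconstant and that $s$ is rational. Put $e=\deg f^*H$ and $w=\deg\cal Q-\rho\deg f^*\gamma$.

\smallskip
\emph{Step 1. Construction of a surface.}
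Choose the projection $\varphi$ general over $k$. Extend scalars to an algebraic closure $k'$ of $k(\bb P^n)$, and let $o\in\bb P^n(k')$ be the generic point. Choose coordinates $z_0,\dots,z_N$ over $k'$ such that $\varphi=(z_0:\dots:z_n)$ and $o=(1:0:\dots:0)$. Put $f_i=f^*z_i$. On $C\times X$, let $H$ be pulled back from $X$ and let $F$ be the pullback of $f^*H$ from $C$.

Since $o\notin\varphi(f(C))$, the sections $f_1,\dots,f_n$ define a subbundle $\cal O(-F)\subset\cal O^{\oplus n}$. Let $\cal N$ be the quotient. Let $S_0\subset C\times X$ be the zero scheme of the section of $\cal N(H)$ induced by $(z_1,\dots,z_n)$. Its fibre over $c\in C$ is the preimage under $\varphi$ of the line through $o$ and $\varphi(f(c))$. In particular, $S_0$ contains the graph $\Gamma$ of $f$.

These lines form a ruled surface in $C\times\bb P^n$, over which $S_0$ is finite. Every component of $S_0$ has dimension at least $2$, so it surjects onto the ruled surface and has $H^2>0$. By \cite[Proposition 14.1]{Ful}, a positive combination of the components represents
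\[c_{n-1}(\cal N(H))=H^{n-1}+F\cdot H^{n-2}.\]
On this class $\Delta(\cal E)/r$ has degree $e\delta$ and $H^2$ has degree $ed$. Hence some component has a smooth alteration $Y$ on which
\[\qq(\cal E)\leq\frac\delta d\,h,\qquad\text{where }h=H^2>0.\]
We may assume that the ideal of $\Gamma$ defines a divisor $Z$ on $Y$ with $sZ$ integral.

On $S_0$ there is a section $\lambda$ of $\cal O(H-F)$ with $z_i=\lambda f_i$ for $1\leq i\leq n$. Its divisor $\Sigma$ on $Y$ maps to the finite set $\varphi^{-1}(o)$ and is disjoint from $Z$. Defining $u=F\cdot Z/h$, we obtain
\[H\sim F+\Sigma,\qquad H\cdot F=h,\qquad H\cdot Z=uh.\]
The sections $z_i-\lambda f_i$ for $0\leq i\leq N$ cut out $\Gamma$ in $S_0$ as a scheme. Therefore $H-Z$ is nef.

Pull $\cal Q$ back to $Y$. Since $Z$ maps to $\Gamma$, we have a surjection $\cal E|_Z\to\cal Q|_Z$, and $\cc(\cal Q)\cdot Z=\frac we\,uh$. By \eqref{eq:mod}, the bundle $\cal V=\cal E_s$ satisfies
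\begin{equation}\label{eq:upper}
\frac{\qq(\cal V)}h\leq\frac\delta d+2su\,\frac we-\rho s^2\,\frac{Z^2}h.
\end{equation}

\smallskip
\emph{Step 2. A lower bound for $\qq(\cal V)$.}
Let $k_1$ be the algebraic closure of $k(C)$ in an algebraic closure of $k'(C)$, and let $x\in X(k_1)$ be the point given by $f$. The point $o$ is still generic over $k_1$. Hence the geometric generic fibre of $S_0\to C$ is $\varphi^{-1}(\ell)$, where $\ell$ is a line through $\varphi(x)$ that is generic over $k_1$. The graph $\Gamma$ meets this fibre in the reduced point $x$. Proposition \ref{prop:point}, applied over $k_1$, gives
\[\frac1d\leq u\leq1,\qquad\iota:=\iota(\cal V)\leq\frac\delta d+\rho s^2u.\]
We claim that
\begin{equation}\label{eq:lower}
\frac{\qq(\cal V)}h\geq-(2\kappa-1)\frac\delta d-\rho s^2u.
\end{equation}

Apply Lemma \ref{lem:fib} to $Y\to C$. On each component of $\Sigma$ the bundle $\cal V$ is trivial and $\gamma$ has degree zero. As $\cal V^i$ is saturated, the map $\det\cal V^i\to\bigwedge^{\rk\cal V^i}\cal V$ does not vanish identically on this component. So $\cc(\cal V^i)\cdot\Sigma\leq0$ and $\cc(\cal V)\cdot\Sigma=0$. By \eqref{eq:theta} we get $\Theta\cdot\Sigma\leq0$, that is, $\Theta\cdot H\leq\Theta\cdot F=\iota h$. Thus $\qq(\cal V)\geq-\iota h$, which proves \eqref{eq:lower} for $n\geq3$.

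If $n=2$, then $Y\to X$ is an alteration, so \eqref{eq:ss} applies to the pullback of $\cal E$. We have $\cc(\cal V)\cdot H=-\rho suh$. The inclusions $\cal E(-sZ)\subseteq\cal V\subseteq\cal E$ give
\[\cc(\cal V^i)\cdot H\leq0,\qquad\cc(\cal V/\cal V^i)\cdot H\geq-(r-\rk\cal V^i)\,suh.\]
Hence $\cc(\cal V^i)\cdot H\leq-suh\max\{0,\rk\cal V^i-r+\rho\}$, with equality for $i=l$. List the $x_i$ with multiplicities $r_i$ as $y_1\geq\dots\geq y_r$. Then \eqref{eq:theta} and the Cauchy--Schwarz inequality give
\[\Theta\cdot H\leq-suh\,(y_{r-\rho+1}+\dots+y_r)\leq suh\sqrt{\rho\iota}.\]
Therefore $\qq(\cal V)/h\geq\iota-2su\sqrt{\rho\iota}\geq-\rho s^2u^2\geq-\rho s^2u$. The claim is proved.

\smallskip
\emph{Step 3. Conclusion.}
Comparing \eqref{eq:upper} with \eqref{eq:lower} and using $du\geq1$, we find
\[\frac we\geq-\frac{\kappa\delta}{s}-\frac{\rho s}2\Bigl(1-\frac{Z^2}{uh}\Bigr).\]
Since $H-Z$ is nef, $h-2uh+Z^2\geq0$. So the expression in parentheses is at most $\frac1u-1\leq d-1$. This is \eqref{eq:main} for $R=(d-1)H$.

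Assume now that $X$ is smooth. For the centre of $\varphi$, meeting a given embedded tangent space of $X$ is a condition of codimension $1$, and meeting it in a line is a condition of codimension at least $4$. As $\varphi$ is general, $d\varphi$ is bijective along $f(C)$ except at finitely many $k$-points, where it has corank $1$. At these points its image determines a hyperplane defined over $k$, which cannot contain $o$. It follows that the map $(z_1:\dots:z_n)$ from $X$ to $\bb P^{n-1}$ is smooth along $f(C)$.

Near $\Gamma$, the morphism $S_0\to C$ is a base change of this map. So $S_0$ is smooth along $\Gamma$, and the normal bundle of $\Gamma$ is $f^*\cal O_X(-K_X-nH)$. Consequently
\[1-\frac{Z^2}{uh}=1+\frac{\deg f^*(K_X+nH)}e=\frac{\deg f^*(K_X+(n+1)H)}e.\]
This proves the second form of \eqref{eq:main}.

Finally, nefness is tested on quotient line bundles of pullbacks to curves. The case $\rho=1$ gives $\tau(\cal E)\leq\kappa\delta/s+s(d-1)/2$, and the infimum over $0<s\leq1$ is $t_0$.
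\end{proof}

\begin{rmk}
There is also a bound in the opposite direction. If $\cal E\langle tH-\gamma\rangle$ is nef, then its Segre class $c_1^2-c_2$ has nonnegative degree against $H^{n-2}$. This says that $\delta\leq r(r+1)d\,t^2$. So for fixed $r$ and $d$, and bounded $\delta$, the numbers $\tau(\cal E)$ and $\sqrt\delta$ are comparable.
\end{rmk}

\section{Semistable sheaves on projective spaces}

In this section $\cal E$ is a semistable reflexive sheaf on $\bb P^n$ of slope $\mu=c_1(\cal E)/r$. Thus $\delta=r\mu^2-2\ch_2(\cal E)$.

\subsection{Splitting types}

\begin{lem}\label{lem:split}
Assume that $\cal E$ is locally free at $p$, and let $\psi:\cal E(p)\to k$ be a nonzero linear form. On a general line $\ell$ through $p$ there is a splitting $\cal E|_\ell=\bigoplus_{i=1}^r\cal O(a_i)$ such that $\psi$ is nonzero on the first summand and
\[\sum_i(a_i-\mu)^2\leq\min\{\delta,\ \delta+2(a_1-\mu)\}.\]
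\end{lem}

\begin{proof}
Take any splitting. Among the summands on which $\psi$ is nonzero, let $\cal O(a_1)$ have the largest degree. Changing the splitting by maps $\cal O(a_i)\to\cal O(a_1)$, we may assume that $\psi$ vanishes on all other summands. The kernel of $\cal E|_\ell\to k(p)$ then has type $(a_1-1,a_2,\dots,a_r)$.

Let $Y$ be the blow-up of $p$, with exceptional divisor $Z$, and let $\cal E_1=\ker(\cal E\to\cal O_Z)$ be defined by $\psi$. The singular locus of $\cal E$ has codimension at least $3$, so a general plane through $p$ avoids it. Thus $\qq(\cal E)\cdot F^{n-2}=\delta$, and $\qq(\cal E_1)\cdot F^{n-2}=\delta+1$ by \eqref{eq:mod}. Lemma \ref{lem:point} for $\cal E$ and $\cal E_1$ gives the two inequalities.
\end{proof}

\subsection{A divisor of jumping lines}
Let $\ell$ be a line along which $\cal E$ is locally free, with a splitting $\cal E|_\ell=\bigoplus\cal O(a_i)$, and let $o\in\ell$. Let $Y$ be the blow-up of $o$. Denote its exceptional divisor by $\Sigma$, the projection by $\pi:Y\to B=\bb P^{n-1}$, and put $F=H-\Sigma$. The lines through $o$ that avoid the singular locus of $\cal E$ form a big open subset $B^\circ\subseteq B$.

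Choose a basis $e_1,\dots,e_r$ of $\cal E$ near $o$ such that $e_i|_\ell$ generates the $i$-th summand. Let $\cal E'$ be the reflexive sheaf on $Y$ that equals $\cal E$ away from $\Sigma$ and equals $\bigoplus\cal O(-a_i\Sigma)e_i$ near $\Sigma$. It is trivial on the fibre corresponding to $\ell$, so $\pi_*\cal E'(-\Sigma)=0$. Put $\cal T=R^1\pi_*\cal E'(-\Sigma)$. Restriction to $\Sigma\simeq B$ gives an exact sequence
\begin{equation}\label{eq:jump}
0\to\pi_*\cal E'\to\bigoplus_i\cal O_B(a_i)\to\cal T.
\end{equation}

\begin{lem}\label{lem:jump}
Over $B^\circ$, the sheaf $\cal T$ is locally the cokernel of a square matrix. The determinants define a form $g$ on $B$ that does not vanish at $[\ell]$ and has degree
\[j=\frac12\Bigl(\delta+\sum_i(a_i-\mu)^2\Bigr).\]
For each $i$ there is a global section of $\cal E(j-a_i)$ that generates the $i$-th summand along $\ell\setminus\{o\}$.
\end{lem}

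\begin{proof}
Over $B^\circ$ the complex $R\pi_*\cal E'(-\Sigma)$ is locally a map of vector bundles, and this map is an isomorphism at $[\ell]$. This gives $g$. To find its degree, restrict to the surface $S$ over a general line in $B^\circ$, which is a plane blown up at $o$. On $S$ the class $c_1(\cal E')$ is a multiple of $F$, and $\chi(\cal O_S(-\Sigma))=0$. So Riemann--Roch gives
\[
\deg g=-\chi(S,\cal E'(-\Sigma))=-\int_S\ch_2(\cal E')=-\ch_2(\cal E)+\frac12\sum_ia_i^2=j.
\]

The form $g$ annihilates $\cal T|_{B^\circ}$. By \eqref{eq:jump}, $ge_i$ lifts to a section of $(\pi_*\cal E')(j-a_i)$ over $B^\circ$. This is a section of $\cal E(j-a_i)$ on a big open subset of $\bb P^n$, and it extends by reflexivity. On the fibre over $[\ell]$ it is a section of a trivial bundle, so it is determined by its value $g([\ell])e_i$ on $\Sigma$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gg}]
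Let $\cal E$ be locally free at $p$, and let $\psi:\cal E(p)\to k$ be nonzero. Take $\ell$ and the splitting from Lemma \ref{lem:split}, and choose $o\in\ell\setminus\{p\}$. Lemma \ref{lem:jump} provides a section of $\cal E(j-a_1)$ whose value at $p$ is not killed by $\psi$. By Lemma \ref{lem:split},
\[j-a_1\leq\delta-\mu\leq t.\]
Multiplying by a form that does not vanish at $p$, we get a section of $\cal E(t)$ with the same property. As $\psi$ was arbitrary, global sections generate $\cal E(t)$ at $p$.
\end{proof}

\subsection{The smallest positive discriminant}

\begin{prop}\label{prop:gap}
Let $\cal G$ be a semistable torsion free sheaf of rank $r$ on $\bb P^n$, $n\geq2$, with $\delta(\cal G)<1+\frac1n$. Then $\cal G^{\vee\vee}\simeq\cal O(a)^{\oplus r}$ for some $a$, and $\cal G^{\vee\vee}/\cal G$ is supported in codimension at least $3$.
\end{prop}

\begin{proof}
Put $\cal E=\cal G^{\vee\vee}$ and $\delta=\delta(\cal E)\geq0$. The difference $\delta(\cal G)-\delta$ is twice the degree of the codimension $2$ cycle of $\cal E/\cal G$. It is less than $2$, so this cycle is zero.

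Take $\ell$ as in Lemma \ref{lem:split}. Then $0\leq j\leq\delta<2$. If $j=0$, then all $a_i$ equal $\mu$, and Lemma \ref{lem:jump} gives an injection $\cal O(\mu)^{\oplus r}\to\cal E$. It is an isomorphism, since both sheaves are reflexive with the same determinant.

It remains to exclude $j=1$. In this case $\sum(a_i-\mu)^2=2-\delta$ lies in $(0,1]$. So after a twist we have $\cal E|_\ell=\cal O(1)^{\oplus b}\oplus\cal O^{\oplus r-b}$ with $0<b<r$, and
\[\delta=2-\frac{b(r-b)}r.\]
Let $\Lambda\subset B$ be the hyperplane $g=0$. Over $B^\circ$ the sheaf $\cal T$ is a line bundle on $\Lambda$. Divide $\cal T$ by its largest subsheaf supported in codimension at least $2$, and take the reflexive hull on $\Lambda$. We get a map $\cal T\to\cal O_\Lambda(t)$, for some $t\in\bb Z$, that is an isomorphism over $B^\circ$. Its kernel and cokernel have codimension at least $2$ and $3$ in $B$, respectively. Hence $\cal Ext^1(\cal T,\cal O_B)\simeq\cal O_\Lambda(1-t)$.

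Let $\cal T^*=R^1\pi_*\cal E'^\vee(-\Sigma)$ be the corresponding sheaf for $\cal E^\vee$ and the dual basis. Since $\omega_{Y/B}=\cal O(-2\Sigma-F)$, relative duality gives a map
\[\cal T^*\to\cal Ext^1(\cal T,\cal O_B)(1)\simeq\cal O_\Lambda(2-t),\]
which is again an isomorphism over $B^\circ$. As $0<\mu<1$, we have $H^0(\cal E(-1))=H^0(\cal E^\vee)=0$. So $(\pi_*\cal E')(-1)$ and $\pi_*\cal E'^\vee$ have no nonzero sections over $B^\circ$. The sequences \eqref{eq:jump} for $\cal E$ and $\cal E^\vee$ now give
\[b\leq h^0(\cal O_\Lambda(t-1)),\qquad r-b\leq h^0(\cal O_\Lambda(2-t)).\]
If $n=2$, then $\Lambda$ is a point and $b=r-b=1$. If $n\geq3$, then $t\in\{1,2\}$. In both cases one of $b$ and $r-b$ equals $1$ and the other is at most $n-1$. Thus $\delta=1+\frac1r\geq1+\frac1n$, a contradiction.
\end{proof}

\section{Local freeness for small discriminant}

In this section $X$ is smooth of dimension $n\geq3$, and $\cal E$ is reflexive and strongly $\mu_H$-semistable. Let $\widetilde X$ be the blow-up of a point $x\in X$, with exceptional divisor $Z\simeq\bb P^{n-1}$. An \emph{extension} of $\cal E$ is a reflexive sheaf $\cal W$ on $\widetilde X$ that agrees with $\cal E$ away from $Z$. Its restriction $\cal W|_Z$ is torsion free.

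\begin{prop}\label{prop:local}
There is an extension $\cal W$ such that the Harder--Narasimhan factors $\cal G_i$ of $\cal W|_Z$ have slopes in $[-\frac12,\frac12]$ and satisfy
\[\sum_i\delta(\cal G_i)\leq\delta(\cal E).\]
\end{prop}

\begin{proof}
Choose a finite linear projection $\varphi$ that is \'etale at $x$ and such that $\cal E$ is locally free at the other points of $\varphi^{-1}(\varphi(x))$. We use the notation of Lemma \ref{lem:point} with $p=\varphi(x)$, and we take $Y$ dominating $\widetilde X$. The rational map from $\widetilde X$ to $B$ is defined near $Z$ and identifies $Z$ with $B$. In this proof we divide intersection numbers on $Y$ by the degree of $Y\to X$. Then
\[Z\cdot F^{n-1}=-Z^2\cdot F^{n-2}=1,\qquad\gamma\cdot Z\equiv0.\]

Let $\cal W$ be any extension. Its singular locus has dimension at most $n-3$ and lies where the map to $B$ is defined. So its pullback to $Y$ is locally free over a big open subset $B^\circ\subseteq B$. The class $F^{n-2}$ pushes forward to $(H-Z)^{n-2}=H^{n-2}+(-Z)^{n-2}$ on $\widetilde X$, up to the degree, because $Z'-Z$ maps to a finite subset of $\widetilde X$. Lemma \ref{lem:point}, applied to the pullback modulo torsion, gives
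\begin{equation}\label{eq:ext}
0\leq\qq(\cal W)\cdot F^{n-2}=\delta+2\ch_2(\cal W|_Z).
\end{equation}
We can therefore choose $\cal W$ so that the integer $2\ch_2(\cal W|_Z)$ is minimal.

Let $0\to\cal K\to\cal W|_Z\to\cal Q\to0$ be an exact sequence with $\cal Q$ torsion free. Then $\cal W'=\ker(\cal W\to\cal Q)$ is an extension, and $\cal W'|_Z$ is filtered by $\cal Q(1)$ and $\cal K$. Minimality gives $2c_1(\cal Q)+\rk\cal Q\geq0$. Similarly $\cal W'(Z)|_Z$ is filtered by $\cal Q$ and $\cal K(-1)$, so $-2c_1(\cal K)+\rk\cal K\geq0$. Hence the slopes $\mu_1>\dots>\mu_l$ of the $\cal G_i$ lie in $[-\frac12,\frac12]$.

Put $r_i=\rk\cal G_i$ and $s_i=\mu_1-\mu_i\in[0,1]$, and let $\cal K_i$ be the terms of the Harder--Narasimhan filtration. Regard the $\cal G_i$ as sheaves on $B$, and shrink $B^\circ$ to a big open subset on which they are locally free. We may assume that all $\mu_iZ$ are integral on $Y$. Over $B^\circ$ define
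\[
\cal U=\bigcap_i\ker\Bigl(\cal W\to\bigl(\cal W|_Z/\cal K_{i-1}\bigr)\big|_{s_iZ}\Bigr),
\]
where all sheaves are pulled back to $Y$. In a local basis of $\cal W$ adapted to the filtration, $\cal U=\bigoplus\cal O(-s_iZ)^{\oplus r_i}$. Thus $\cal U$ is locally free, and $\cal W/\cal U$ is filtered by the sheaves $(\pi^*\cal G_i)|_{s_iZ}$. Extend $\cal U$ to a torsion free sheaf on $Y$ that agrees with $\cal W$ modulo torsion away from $Z$. By \eqref{eq:mod},
\[
\bigl(\qq(\cal U)-\qq(\cal W)\bigr)\cdot F^{n-2}=\sum_ir_i(2s_i\mu_i+s_i^2)=r\mu_1^2-\sum_ir_i\mu_i^2.
\]
Moreover $\cc(\cal U)\cdot Z\cdot F^{n-2}=\sum r_i(\mu_i+s_i)=r\mu_1$. So twisting $\cal U$ by $\mu_1Z$ changes $\qq\cdot F^{n-2}$ by $-r\mu_1^2$. Lemma \ref{lem:point} for $\cal U(\mu_1Z)$, together with \eqref{eq:ext}, now gives
\[0\leq\delta+2\ch_2(\cal W|_Z)-\sum_ir_i\mu_i^2=\delta-\sum_i\delta(\cal G_i).\qedhere\]
\end{proof}

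\begin{proof}[Proof of Theorem \ref{thm:free}]
We may assume that $n\geq3$. Fix $x\in X$ and take $\cal W$ from Proposition \ref{prop:local}. The numbers $\delta(\cal G_i)$ are nonnegative, so each is less than $1+\frac1{n-1}$. By Proposition \ref{prop:gap} on $Z$, the slopes $\mu_i$ are integers. Hence there is only one factor, and it has slope $0$. The same proposition shows that $\cal W|_Z\subseteq\cal O_Z^{\oplus r}$, with cokernel supported in codimension at least $3$ in $Z$.

A standard local cohomology argument shows that the cokernel is zero. Suppose it is not, and localize at a generic point of its support. We get a regular local ring $(A,\mathfrak m)$ of dimension $c\geq4$, a reflexive module $M$, and an equation $z$ of $Z$ such that
\[H^1_{\mathfrak m}(M/zM)\neq0,\qquad H^2_{\mathfrak m}(M/zM)=0.\]
The module $H^2_{\mathfrak m}(M)$ is dual to $\operatorname{Ext}^{c-2}_A(M,A)$, which has finite length because $M$ is reflexive. Multiplication by $z$ is surjective on it, so it vanishes. Also $H^1_{\mathfrak m}(M)=0$. This forces $H^1_{\mathfrak m}(M/zM)=0$, a contradiction.

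So $\cal W$ is locally free near $Z$ and trivial on $Z$. Since $H^1(Z,\cal O_Z(i))=0$ for all $i$, it is trivial on the formal neighbourhood of $Z$. By the theorem on formal functions its direct image on $X$ is free at $x$. This direct image agrees with the reflexive sheaf $\cal E$ away from $x$, hence equals $\cal E$. The optimality of the constant is Example \ref{ex:free}.
\end{proof}

\section{On the optimality of the bounds}\label{sec:ex}

\subsection{Projective spaces}

\begin{ex}\label{ex:sharp}
Let $n\geq3$ and $m\geq1$. Denote four of the coordinates on $\bb P^n$ by $x,y,u,v$, and let $\ell$ be the line on which all coordinates except $u,v$ vanish. Consider
\[\cal E=\ker\bigl(\cal O(1)^{\oplus2m}\oplus\cal O^{\oplus M}\to\cal O(2)^{\oplus m}\bigr).\]
On the first summand the map is $(xI_m\ \ yI_m)$. On the second it consists of the $m\times(m+1)$ matrix with $u^2$ on the diagonal and $v^2$ just above it, followed by a block $z^2I_m$ for each remaining coordinate $z$. The map is surjective, so $\cal E$ is a bundle with $c_1=0$, $c_2=m$ and $\delta=2m$.

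The projection $\cal E\to\cal O^{\oplus M}$ has kernel $\cal O^{\oplus m}$, so $\cal E$ is semistable. The restriction $\cal E|_\ell$ has $\cal O_\ell(-2m)$ as a summand. Hence $\tau(\cal E)=\delta$, and $\cal E(2c_2-1)$ is not globally generated. So Theorems \ref{thm:nef} and \ref{thm:gg} are sharp.

On $\bb P^2$ take instead the kernel of $(u^{m+1},v^m,x):\cal O\oplus\cal O(1)\oplus\cal O(m)\to\cal O(m+1)$. It is an extension of the ideal $(x,v^m)$ by $\cal O$, so it is semistable with $c_1=0$ and $\delta=2m$. On the line $x=0$ it splits as $\cal O(m)\oplus\cal O(-m)$. Thus $\tau=\delta/2$.
\end{ex}

\begin{ex}\label{ex:free}
For $n\geq3$, let $\cal E$ be the cokernel of the map $\cal O(-1)\to\cal O^{\oplus n}$ on $\bb P^n$ given by $n$ independent linear forms. It is reflexive of rank $n-1$ and singular at one point. It is globally generated and $H^0(\cal E^\vee)=0$, so every nonzero torsion free quotient has positive degree. As $c_1(\cal E)=1$, it is semistable. We have $\Delta(\cal E)=n=\frac n{n-1}r$.
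\end{ex}

\begin{ex}
Let $n=m+4\geq6$, with coordinates $x,y,u,v,z_0,\dots,z_m$. Let $\cal E$ be the kernel of the map $\cal O(1)^{\oplus2}\oplus\cal O^{\oplus M}\oplus\cal O\to\cal O(2)$ given on the three summands by
\[x,\ y;\qquad z_iz_j\ (i\leq j),\quad vz_0,\quad uz_i-vz_{i+1}\ (i<m);\qquad uz_m.\]
It is reflexive, and as in Example \ref{ex:sharp} it is semistable with $c_1=0$ and $\delta=2$.

The first two groups of forms define a scheme supported on the line $\ell$ with coordinates $u,v$. This scheme is reduced where $v\neq0$, and on the chart $u=1$ its ring is $k[v,z_m]/(z_m^2,v^{m+1}z_m)$. The image of $\cal E$ in the last summand is the annihilator of $uz_m$ on this scheme, which is the ideal of a subscheme of $\ell$ of length $m+1$. So $\cal E$ surjects onto $\cal O_\ell(3-n)$, and $\cal E(2)$ is not nef. In particular, for reflexive sheaves there is no bound on $\tau$ in terms of $\delta$ and $d$ alone.
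\end{ex}

\subsection{The square root term}
The next example shows that the dependence on $d$ in \eqref{eq:tau} is necessary.

\begin{ex}
Let $L_1,L_2$ be the rulings of $\bb P^1\times\bb P^1$, let $m\geq2$, and put $A=mL_1+(2m-1)L_2$. Take general curves in $|mL_1+L_2|$ and $|(m-1)L_1+L_2+A|$. Let $X$ be the blow-up of their intersection, and let $C$ and $C'$ be their strict transforms, which are disjoint. Put $H=C+A\sim C'+L_1$.

The subsystem $C+|A|$ cuts out $C$, the subsystem $C'+|L_1|$ embeds $C$ as a line, and together they embed $X\setminus C$. So $H$ is very ample. We have $H\cdot L_1=H\cdot L_2=2m$ and $d=6m^2-2m+1$.

For $a\geq1$ put $D=a(L_1-L_2)$. The bundle $\cal E=\cal O(D)\oplus\cal O(-D)$ is strongly $\mu_H$-semistable with $\delta=4a^2$. Restricting to $C$ we get
\[\tau(\cal E)\geq a(m-1)\geq\tfrac1{10}\sqrt{d\delta}.\]
\end{ex}

The exponent $\frac12$ is also optimal as $\delta\to0$ on a fixed variety.

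\begin{ex}
Let $X$ be a product of two elliptic curves, with fibre classes $L_1,L_2$ and $H=3(L_1+L_2)$. Take stable bundles of rank $m$ and degrees $1$ and $-1$ on the two factors, and let $\cal G$ be their external tensor product. It is semistable on every curve, and $\mu_H(\cal G)=0$. So $\cal E=\cal O_X\oplus\cal G$ is strongly $\mu_H$-semistable of rank $r=m^2+1$. Since $\Delta(\cal G)=0$ and $c_1(\cal G)\equiv m(L_1-L_2)$, we have $\delta=2/r$. Restricting the quotient $\cal O_X$ to $L_2$ gives
\[\tau(\cal E)\geq\frac m{3r}\geq\tfrac16\sqrt\delta.\]
\end{ex}

\end{document}
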